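\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\allowdisplaybreaks

\title{Tight Bounds for Bag-of-Tasks Scheduling on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-clairvoyant minimization of weighted completion time when each job is a bag of independent tasks and the machines have $K$ distinct speeds. Gupta, Kumar and Singla placed the best competitive ratio between $\Omega(K)$ and $O(K^3\log^2K)$. We prove that their algorithm is $3K$-competitive, and that the best randomized ratio is $K+o(K)$. For each individual set of machines, we determine the best deterministic and randomized ratios up to absolute constants. For bags of at most $g$ tasks the best randomized ratio is $\Theta(\min\{K,\log g/\log\log g\})$, which breaks the deterministic $\Omega(\log g)$ barrier. The $O(K)$ bound extends to unrelated machines of $K$ types, and yields a constant ratio for weighted flow time with speed $O(K)$.
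\end{abstract}

\section{Introduction}

Weighted completion time is well understood when jobs are sequential: constant competitive ratios are known even for unrelated machines and unknown job sizes. Less is known when a job is a \emph{bag of tasks}. Here the tasks of a job may run in parallel, with preemption and migration, and the job completes when its last task does. The scheduler is \emph{non-clairvoyant}, so it learns the size of a task only when the task finishes.

Gupta, Kumar and Singla~\cite{GKS21} studied this problem on \emph{related machines} with $K$ distinct speeds. They proved a lower bound of $\Omega(K)$ and an upper bound of $O(\min\{K^3\log^2K,\,K+\log n\})$ for $n$ tasks, and asked whether the gap in $K$ can be closed. Lindermayr, Liu and Megow~\cite{LLM25} improved the second term to $O(\log g)$, where $g$ is the largest number of tasks in a job. To our knowledge, $O(\min\{K^3\log^2K,\log g\})$ is the best previous bound.

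We close the gap, and do so for each set of machines separately. Let the speeds be $s_1\ge\dots\ge s_m>0$, put $s_i=0$ for $i>m$ and $S_i=s_1+\dots+s_i$, and define
\[
 \kappa:=\sum_{i=1}^m\frac{i\,(s_i-s_{i+1})}{S_i}.
\]
At most $K$ terms are nonzero, and each is at most $1$. Replacing every denominator by $S_m$ gives a sum of $1$. Hence $1\le\kappa\le K$. All our upper bounds allow jobs to arrive online, and all our lower bounds hold with release dates zero.

\begin{theorem}[Deterministic Algorithms]\label{thm:det}
On every set of related machines, the algorithm of~\cite{GKS21} is $3\kappa$-competitive, and hence $3K$-competitive. No deterministic algorithm is better than $\kappa$-competitive on those machines.
\end{theorem}

With randomization we also obtain the leading constant. Our randomized algorithms need a known positive lower bound on task sizes, on which the ratio does not depend.

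\begin{theorem}[Randomized Algorithms]\label{thm:rand}
For every $\eps>0$ there is a randomized algorithm with ratio $(1+\eps)K+O_\eps(1)$. No randomized algorithm achieves a ratio below $K$ on all machine sets with $K$ speeds.
\end{theorem}

The next result concerns a second explicit parameter $\lambda$ of the speeds, defined in~\eqref{eq:lambda}.

\begin{theorem}[Individual Machine Sets and Small Bags]\label{thm:inst}
On every set of related machines, the best randomized ratio is $\Theta(\lambda)$. Over instances with at most $K$ speeds and at most $g$ tasks per job, it is $\Theta(\min\{K,\log g/\log\log g\})$.
\end{theorem}

For example, if $s_i=1/\sqrt i$, the best ratio is $\Theta(\log m)$ for deterministic algorithms and $\Theta(\sqrt{\log m})$ for randomized ones.\footnote{It is remarked in~\cite{GKS21} that the $\Omega(K)$ bound extends to randomized algorithms. Theorem~\ref{thm:rand} confirms this for suitable machines. The speed classes must be widely separated, though: the instance in~\cite{GKS21} has $g=m$, so Theorem~\ref{thm:inst} gives ratio $O(K/\log K)$ on it when $m=2^{O(K)}$.} We do not determine the leading deterministic constant, but it lies between $1+\sqrt2$ and $3$.

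\begin{theorem}[Deterministic Lower Bound]\label{thm:const}
No deterministic algorithm achieves a ratio below $(1+\sqrt2)K$ on all machine sets with $K$ speeds. For $K=1$, none achieves a ratio below $3$.
\end{theorem}

Finally, we address two further questions from~\cite{GKS21}.

\begin{theorem}[Unrelated Machines and Flow Time]\label{thm:ext}
On unrelated machines of $K$ types, there is a deterministic $4K$-competitive algorithm for weighted completion time. For $0<\eps\le1$, there is a deterministic $18/\eps^2$-competitive algorithm for weighted flow time with speed $(1+\eps)K$. On related machines speed $(1+\eps)\kappa$ suffices, and any deterministic algorithm with a constant ratio needs speed $\Omega(\kappa)$.
\end{theorem}

The proofs use two main ideas. \textbf{(i)}~The dual-fitting analysis of~\cite{GKS21} loses separate factors for preprocessing the machines, for speeding them up, and in the dual objective. We instead measure the progress of a job by a \emph{span} and a \emph{volume}, both scaled by the time the job spends in the optimal schedule. Each is within a factor $\kappa$ of what the optimum can handle, and the two losses add. \textbf{(ii)}~In the randomized algorithms, a task moves to faster machines as it receives more work, and starts after a random delay. The delays spread the volume over time, so that essentially only the span remains. Jobs that cause congestion are charged for it, and are postponed once their charges exceed a budget proportional to their weight.

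\subsection{Related Work}

A single job corresponds to makespan minimization, for which Shmoys, Wein and Williamson~\cite{SWW95} proved a deterministic ratio of $\Theta(\log m)$ on related machines. The $O(\log g)$ bound of~\cite{LLM25} holds for arbitrary packing constraints on the rates. For jobs with one task, Proportional Fairness is constant-competitive in that generality~\cite{IKM18,JLM24}. On unrelated machines it is $2$-competitive, and $3$-competitive with release dates~\cite{JLZ26}. Our prices in \S\ref{sec:alg} play the role of the Lagrange multipliers in that line of work.

On identical machines, Garg et al.~\cite{GGKS19} handled general precedence constraints, with a constant ratio for completion time and with speed $1+\eps$ for flow time. J\"ager and Warode~\cite{JW23} obtained ratio $3$ without release dates. They pay once for the longest chain and twice for the volume, in the tradition of Graham~\cite{Gra66}, and our constant $3$ arises in the same way.

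We also borrow several standard tools: geometrically growing deadlines~\cite{SWW95,HSSW97}, random delays~\cite{LMR94}, and local-ratio charging~\cite{BE85}. In \S\ref{sec:ext} we treat jobs as having speed-up curves, as in~\cite{Edm00}, and use shares that favor recent jobs, as in~\cite{EP12,IKMP14}.

\subsection{Paper Organization}

We define the problem and prove the lower bound $\kappa$ in \S\ref{sec:prelim}. The deterministic algorithm is recalled in \S\ref{sec:alg} and analyzed in \S\ref{sec:det}. The randomized upper and lower bounds are in \S\ref{sec:rand} and \S\ref{sec:randlb}. We prove Theorem~\ref{thm:ext} in \S\ref{sec:ext} and Theorem~\ref{thm:const} in Appendix~\ref{sec:const}.

\section{Problem Statement and the $\kappa$ Hardness}\label{sec:prelim}

Job $j$ has a weight $w_j>0$ and a set $T(j)$ of tasks, both revealed at its release date $r_j\ge0$. Task $v$ has a hidden size $p_v>0$. At each time, a schedule gives task $v$ a fraction $x_{iv}\ge0$ of machine $i$, where $\sum_ix_{iv}\le1$ and $\sum_vx_{iv}\le1$. The \emph{rate} of $v$ is then $y_v=\sum_ix_{iv}s_i$, and we call such vectors $y$ \emph{feasible}. The \emph{height} $h_v$ of a task is the work it has received, and the task finishes when $h_v=p_v$. The job completes at the time $C_j$ when all its tasks have finished, and the objective is $\sum_jw_jC_j$. Randomized algorithms face an oblivious adversary.

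Released and unfinished jobs and tasks are \emph{alive}, and $W(t)$ is the weight of the jobs alive at time $t$. We fix an optimal schedule, with cost $\opt$ and completion times $C_j^*$, and put $F_j=C_j^*-r_j$. Define
\[
 Q(z):=\sum_i(s_i-z)^+ .
\]

\begin{fact}\label{fact}
For $y\ge0$ the following are equivalent: (a) $y$ is feasible; (b) $\sum_{v\in V}y_v\le S_{|V|}$ for every set $V$ of tasks; (c) $\sum_v(y_v-z)^+\le Q(z)$ for every $z\ge0$. Moreover, feasible vectors satisfy $\sum_v\varphi(y_v)\le\sum_i\varphi(s_i)$ for every convex nondecreasing $\varphi$ on $[0,s_1]$ with $\varphi(0)=0$.
\end{fact}

\begin{proof}
The equivalence of (a) and (b) is classical~\cite{HLS77}; see also~\cite[Lemma~3.1]{GKS21}. The last claim follows from $\varphi(y_v)\le\sum_ix_{iv}\varphi(s_i)$, and contains (c) as a special case. Taking $z=s_{|V|}$ in (c) gives (b).
\end{proof}

For $0\le z<s_1$, let $n(z)$ be the number of machines faster than $z$. The function $\psi(x):=\int_0^xdz/S_{n(z)}$ is convex on $[0,s_1]$. Since $n(z)=i$ on $[s_{i+1},s_i)$,
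\begin{equation}\label{eq:kappa}
 \sum_i\psi(s_i)=\int_0^{s_1}\frac{n(z)}{S_{n(z)}}\,dz=\kappa .
\end{equation}

\begin{proposition}\label{prop:lb}
Every deterministic algorithm has ratio at least $\kappa$, even for one job.
\end{proposition}

\begin{proof}
The job has $m$ tasks. While exactly $k$ are alive, the adversary finishes the first one to reach height $s_k$, handling ties one at a time. The sizes are then a permutation of $s_1,\dots,s_m$, so the optimal makespan is $1$. The potential $\sum_v\psi(h_v)$ grows from $0$ to $\kappa$. While $k$ tasks are alive, their heights are below $s_k$, where the slope of $\psi$ is at most $1/S_k$, and their total rate is at most $S_k$. So the potential grows at rate at most $1$.
\end{proof}

\section{The Scheduling Algorithm}\label{sec:alg}

We recall the water-filling algorithm of~\cite{GKS21}, which we run with no preprocessing and no speed-up. Fix a time, and let $k_j$ be the number of alive tasks of job $j$. Call a set $V$ of tasks \emph{tight} if its total rate is $S_{|V|}$. A parameter $\tau$ rises from zero, and each unfrozen task of job $j$ has rate $\tau w_j/k_j$. A task is \emph{frozen} at its current rate as soon as it belongs to a tight set. The process ends when all tasks are frozen.

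\subsection{Properties of the Rate Assignment}

Since $V\mapsto S_{|V|}$ is submodular, a union of tight sets is tight. Thus the frozen tasks always form the unique largest tight set. This set is invariant under exchanging two tasks of equal rate, so all alive tasks of job $j$ freeze at the same value $\tau_j$ and have a common rate $y_j$. The following lemma is the only other property we need.

\begin{lemma}[Prices]\label{lem:price}
There are numbers $\theta_j\in[0,w_j]$ for the alive jobs such that, with $M:=\sum_j(w_j-\theta_j)$,
\[
 w_jS_i\le y_j\,(k_jM+i\,\theta_j)\qquad\text{for every alive job $j$ and every $i\in[m]$.}
\]
\end{lemma}

\begin{proof}
Give each alive task of $j$ the price $\pi_j=1/\tau_j$, so that $w_j=\pi_jk_jy_j$. Let $\pi^*=\max_j\pi_j$. For $0\le z<\pi^*$, the tasks of price above $z$ form a nonempty tight set; let $N=N(z)$ be its size. Define
\[
 \theta_j:=k_j\int_0^{\pi_j}s_{N(z)}\,dz .
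\]
By Fact~\ref{fact}(b), each member of a tight set of size $N$ has rate at least $S_N-S_{N-1}=s_N$. Hence $\theta_j\le k_j\pi_jy_j=w_j$. Tightness gives $\sum_jw_j=\int_0^{\pi^*}S_N\,dz$, and by definition $\sum_j\theta_j=\int_0^{\pi^*}Ns_N\,dz$. So $M=\int_0^{\pi^*}(S_N-Ns_N)\,dz$, and this integrand is nonnegative.

As the speeds are nonincreasing, $S_i\le(S_N-Ns_N)+is_N$. Integrating over $z\in[0,\pi_j)$ gives $\pi_jS_i\le M+i\theta_j/k_j$. Now multiply by $k_jy_j$.
\end{proof}

\section{Analysis I: A Deterministic $3\kappa$ Guarantee}\label{sec:det}

\subsection{Span and Volume}

Consider any algorithm that gives all alive tasks of job $j$ a common rate $y_j(t)$. They then have a common height $h_j(t)$, which is less than $s_1F_j$. With $i=n(h_j(t)/F_j)$, define the \emph{span rate} and the \emph{volume rate}
\begin{equation}\label{eq:rates}
 \alpha_j(t):=\frac{i\,y_j(t)}{S_i},\qquad \nu_j(t):=\frac{k_j(t)\,y_j(t)}{S_i}.
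\end{equation}
Both are zero when $j$ is not alive. They are used only in the analysis.

\begin{lemma}\label{lem:sv}
The following hold with $\rho=\kappa$.
\begin{itemize}
\item[(S)] $\int\alpha_j\,dt\le\rho F_j$ for every job $j$.
\item[(V)] There are functions $\nu_j^*\ge0$, vanishing outside $[r_j,C_j^*]$, with $\int\nu_j\,dt\le\int\nu_j^*\,dt$ for every $j$ and $\sum_j\nu_j^*(t)\le\rho$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For (S), substitute $z=h_j(t)/F_j$ and use~\eqref{eq:kappa}. For (V), let $y_v^*(t)$ be the optimal rates and put $\nu_j^*(t)=\sum_{v\in T(j)}\psi(y_v^*(t))$. The same substitution and Jensen's inequality give
\[
 \int\nu_j\,dt=\sum_{v\in T(j)}F_j\,\psi(p_v/F_j)\le\sum_{v\in T(j)}\int_{r_j}^{C_j^*}\psi(y^*_v(t))\,dt .
\]
Finally, $\sum_j\nu_j^*(t)\le\sum_i\psi(s_i)=\kappa$ by Fact~\ref{fact}.
\end{proof}

Number the jobs in nondecreasing order of $C_j^*$, and let $W_j=\sum_{j'\ge j}w_{j'}$.

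\begin{lemma}\label{lem:sum}
Suppose that (S) and (V) hold with $\rho\ge1$, and that for some $a\ge1$ and almost all $t$,
\begin{equation}\label{eq:point}
 W(t)\le a\sum_jw_j\alpha_j(t)+2\sum_jW_j\,\nu_j(t).
\end{equation}
Then $\sum_jw_jC_j\le(a+2)\rho\cdot\opt$.
\end{lemma}

\begin{proof}
By (V), $\sum_jW_j\int\nu_j=\sum_jw_j\sum_{j'\le j}\int\nu_{j'}\le\rho\sum_jw_jC_j^*$. Integrating~\eqref{eq:point} therefore gives $\sum_jw_j(C_j-r_j)\le a\rho\sum_jw_j(C_j^*-r_j)+2\rho\cdot\opt$. Add $\sum_jw_jr_j$ to both sides and use $a\rho\ge1$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Proposition~\ref{prop:lb} and Lemmas~\ref{lem:sv} and~\ref{lem:sum}, it remains to prove~\eqref{eq:point} with $a=1$. Fix $t$; all sums below are over alive jobs. Lemma~\ref{lem:price}, with the index $i$ from~\eqref{eq:rates}, gives
\begin{equation}\label{eq:key}
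 w_j\le M\nu_j+\theta_j\alpha_j .
\end{equation}
Put $\theta_j'=\min\{\theta_j,w_j\alpha_j\}$ and $\mu_j=w_j-\theta_j'$. We claim that
\begin{equation}\label{eq:interp}
 \theta_j'+2u\mu_j\le w_j\alpha_j+2uM\nu_j\qquad\text{for all }u\in[0,1].
\end{equation}
Both sides are affine in $u$, and the case $u=0$ is immediate. For $u=1$, let $x=\theta_j/w_j\in[0,1]$. Then $\min\{x,\alpha_j\}+\alpha_j\ge2\min\{1,x\alpha_j\}$. Indeed, if $\alpha_j\le x$ the left side is $2\alpha_j$, and otherwise it is $x+\alpha_j\ge2\sqrt{x\alpha_j}$. Hence, by~\eqref{eq:key},
\[
 \theta_j'+2\mu_j-w_j\alpha_j=2w_j-\theta_j'-w_j\alpha_j\le2(w_j-\theta_j\alpha_j)^+\le2M\nu_j .
\]
This proves the claim.

Let $\mu=\sum_j\mu_j$, and note that $\mu\ge M$. Take $u_j=\frac1\mu\sum_{j'\ge j}\mu_{j'}$, or $u_j=0$ if $\mu=0$. Then $2\sum_ju_j\mu_j\ge\mu$ and $u_jM\le W_j$. Summing~\eqref{eq:interp} with $u=u_j$ gives
\[
 W(t)=\sum_j\theta'_j+\mu\le\sum_jw_j\alpha_j+2\sum_jW_j\nu_j .\qedhere
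\]
\end{proof}

\section{Analysis II: Randomized Guarantees}\label{sec:rand}

In this section we choose units so that $p_v\ge1$ for all tasks. Thus $C_j^*\ge1/s_1$.

\subsection{Levels and Profiles}

On $[0,s_1]$, the function $Q$ decreases strictly and continuously from $S_m$ to $0$. Define \emph{levels} $0=z_0<z_1<\cdots$ by $Q(z_a)=2^{-a}S_m$. For integers $d\ge0$, put
\begin{equation}\label{eq:lambda}
 L_d:=\sum_{a\ge1}\frac{z_a-z_{a-1}}{z_{a+d}},\qquad\lambda:=\min_{d\ge0}\,(2^d+L_d).
\end{equation}
For instance, if $s_i=1/\sqrt i$, then $Q(z)=\Theta(1/z)$ for $\frac12m^{-1/2}\le z\le\frac12$, and $z_a=\Theta(\min\{1,2^a/\sqrt m\})$ for $a\ge1$. So $L_d=\Theta(1+2^{-d}\log m)$ and $\lambda=\Theta(\sqrt{\log m})$, whereas $\kappa=\Theta(\sum_{i\le m}1/i)$.

A \emph{profile} is a nondecreasing step function $f:[0,s_1)\to(0,s_1/2]$ with $f(h)\ge h/2$. It prescribes a rate for each height. Its \emph{length} is $\int_0^{s_1}dh/f(h)$. It has \emph{congestion} $\chi$ if, for every feasible vector $p$ and every $z\ge0$,
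\begin{equation}\label{eq:cong}
 \sum_v\int_0^{p_v}\Big(1-\frac z{f(h)}\Big)^+dh\le\chi\,Q(z).
\end{equation}

\begin{lemma}\label{lem:profile}
(a) The profile $f_*(h)=\min\{s_{n(h)},s_1/2\}$ has length at most $K+2$ and congestion $1$.
(b) The profile $f_d$ that equals $\min\{z_{a+d},s_1/2\}$ on $[z_{a-1},z_a)$ has length at most $L_d+2$ and congestion $2^{d+1}$.
\end{lemma}

\begin{proof}
Without the cap $s_1/2$, the lengths are at most $K$ and $L_d$. The cap adds at most $2$.

For (a), the integral in~\eqref{eq:cong} is a convex nondecreasing function of $p_v$. At $p_v=s_i$ it is at most $(s_i-z)^+$, since $f_*\le s_i$ on $[0,s_i)$. Now apply Fact~\ref{fact}.

For (b), we may assume $z\in[z_b,z_{b+1})$ for some $b$. The integrand is at most $1$, and it vanishes for $h<z_{(b-d)^+}$. So the sum is at most $Q(z_{(b-d)^+})\le2^{d+1}Q(z_{b+1})\le2^{d+1}Q(z)$.
\end{proof}

The \emph{load} of a vector $y$ with entries in $[0,s_1/2]$ is
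\[
 \Gamma(y):=\max_{0\le z\le s_1/2}\ \frac{\sum_v(y_v-z)^+}{Q(z)} .
\]
For $c\ge1$ we have $(y_v/c-z)^+\le(y_v-z)^+/c$, and so $\Gamma(y/c)\le\Gamma(y)/c$. In particular, $y/\max\{1,\Gamma(y)\}$ is feasible.

\begin{lemma}[Concentration]\label{lem:conc}
Let $Y_v\in[0,s_1/2]$ be independent, with $\sum_v\E(Y_v-z)^+\le c\,Q(z)$ for all $z\ge0$. Then $\E\,\Gamma(Y)\le2c+3\sqrt c$.
\end{lemma}

\begin{proof}
For each $a$ with $z_a\le s_1/2$, let $Z_a=\sum_v(Y_v-z_a)^+/Q(z_a)$. Then $\Gamma(Y)\le2\max_aZ_a$. We have $\E Z_a\le c$ and $\operatorname{Var}Z_a\le cs_1/(2Q(z_a))$. These values $Q(z_a)$ halve at each step and are all at least $s_1/2$, so the variances sum to at most $2c$. Therefore $\E\max_aZ_a\le c+\E\sqrt{\sum_a(Z_a-\E Z_a)^2}\le c+\sqrt{2c}$.
\end{proof}

\subsection{Rounds}

Both randomized algorithms consist of \emph{rounds}. A round has a \emph{scale} $\Delta$, and we call job $j$ \emph{good} for this scale if $C_j^*\le\Delta$. Within a round we measure times, heights and sizes in units of $\Delta$. In these units the sizes of the good jobs' tasks form a feasible vector, being an average of feasible rate vectors.

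A round takes a set of alive jobs of total weight $W$, a profile $f$ of congestion $\chi$, positive parameters $P,\Lambda,\beta$, and an integer $N\ge1$. It uses a virtual clock $u$ that runs from $0$ to $P+\Lambda$.
\begin{enumerate}
\item Each task draws an independent uniform delay $\xi_v\in[0,P]$. While $u\in[\xi_v,\xi_v+\Lambda)$ it \emph{requests} rate $y_v=f(h_v)$, unless it has finished, its height is at least $s_1$, or its job has been evicted. At all other times $y_v=0$.
\item The actual rates are $y/\max\{1,N\Gamma(y)\}$, and the virtual clock is slowed by the same factor. So each task receives exactly its request per unit of virtual time.
\item Let $z$ attain the maximum in $\Gamma(y)$. Job $j$ is charged $N\sum_{v\in T(j)}(y_v-z)^+/Q(z)$ per unit of virtual time. It is \emph{evicted} from the round when its total charge reaches $\beta w_j/W$.
\end{enumerate}

\begin{lemma}\label{lem:round}
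A round lasts at most $P+\Lambda+\beta$, and $N$ rounds on disjoint sets of jobs can run simultaneously. Conditioned on the history before a round, the expected weight of the good jobs it evicts is at most
\[
 W\cdot\frac{N(P+\Lambda)}{\beta}\Big(\frac{2\chi}P+3\sqrt{\frac\chi P}\Big).
\]
\end{lemma}

\begin{proof}
The total charge per unit of virtual time is $N\Gamma(y)$, and all charges sum to at most $\beta$. So the duration is at most $\int(1+N\Gamma(y))\,du\le P+\Lambda+\beta$. The actual rates of a round have load at most $1/N$. Hence those of $N$ rounds together satisfy Fact~\ref{fact}(c).

For a task $v$ of a good job, let $Y_v(u)$ be its request at virtual time $u$ if its job were never evicted. Given the history, this depends only on $\xi_v$, and it is at least the true request. The task spends virtual time $dh/f(h)$ in a height interval $dh$, and $\xi_v$ has density $1/P$. Thus
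\[
 \E(Y_v(u)-z)^+\le\frac1P\int_0^{p_v}(f(h)-z)^+\frac{dh}{f(h)} .
\]
By~\eqref{eq:cong}, Lemma~\ref{lem:conc} applies with $c=\chi/P$. At virtual time $u$ the good jobs are charged at total rate at most $N\Gamma(Y(u))$, so their expected total charge is at most $N(P+\Lambda)(2c+3\sqrt c)$. The weight of an evicted job is $W/\beta$ times its charge.
\end{proof}

We use scales $\Delta_i=(1+\eps)^i/s_1$ for $i\ge0$. Let $i(j)$ be the index of the scale at which job $j$ finishes. Let $U_i$ be the weight of the jobs with $i(j)\ge i$, and $U_i^*$ the weight of those with $C_j^*>\Delta_i$.

\begin{lemma}\label{lem:scales}
If $\E U_{i+1}\le U_i^*+\eta\,\E U_i$ for all $i$, and $\eta(1+\eps)<1$, then
\[
 A:=\E\sum_jw_j\Delta_{i(j)}\le\frac{1+\eps}{1-\eta(1+\eps)}\,\opt .
\]
\end{lemma}

\begin{proof}
We have $A=\Delta_0U_0+\sum_{i\ge0}\eps\Delta_i\,\E U_{i+1}$. This is finite, because $U_i^*=0$ for large $i$. Since $C_j^*\ge\Delta_0$,
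\[
 \Delta_0U_0+\sum_i\eps\Delta_iU_i^*=\sum_jw_j\min\{\Delta_i:\Delta_i\ge C_j^*\}\le(1+\eps)\opt .
\]
Also $\sum_i\eps\Delta_i\,\E U_i\le(1+\eps)A$. Hence $A\le(1+\eps)\opt+\eta(1+\eps)A$.
\end{proof}

\subsection{The $O(\min\{\lambda,\log g/\log\log g\})$ Guarantee}\label{sec:doubling}

Take $\eps=1$, and run one round for each scale. Round $i$ starts at time $\Delta_i$ or when round $i-1$ ends, whichever is later, and takes all alive jobs. Let $g$ be the largest number of tasks in one of these jobs. Put
\[
 \Lambda_d=\min\Big\{L_d+2,\ 4+\frac{\log_2g+6}{d+1}\Big\},
\]
and choose $d$ to minimize $2^d+\Lambda_d$. Considering $2^d\approx\sqrt{\log g}$ shows that the minimum is $O(\min\{\lambda,\log g/\log\log g\})$.

The round begins with a \emph{warm-up} lasting one unit of time. For this subsection, number its jobs $x=1,2,\dots$ by nonincreasing weight. The tasks of job $x$ run on distinct machines among $(x-1)g+1,\dots,xg$, so afterwards each is finished or has height at least $s_{xg}$. We then proceed as above with $f=f_d$, $P=2^{d+1}$, $\Lambda=\Lambda_d$, $N=1$ and $\beta=40(P+\Lambda)$. By Lemma~\ref{lem:round}, the evicted good jobs have expected weight at most $W/8$.

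\begin{lemma}
The good jobs that are neither evicted nor finished have weight at most $W/8$.
\end{lemma}

\begin{proof}
If $\Lambda=L_d+2$ there are no such jobs, by Lemma~\ref{lem:profile}. Otherwise let $x'=\lceil x/8\rceil$ and $\bar s_x=S_{x'}/x'$. Call a good job $x$ \emph{oversized} if it has a task of size above $\bar s_x$. The thresholds $\bar s_x$ are nonincreasing, so by Fact~\ref{fact}(b) fewer than $x'$ of the jobs $1,\dots,x$ are oversized. Thus oversized jobs make up at most one eighth of every prefix. As the weights are nonincreasing, they weigh at most $W/8$.

It remains to show that the profile leads from $s_{xg}$ to $\bar s_x$ within time $\Lambda$. Ignore the cap $s_1/2$, which costs at most $2$. We have $Q(s_{xg})\le S_{xg}\le8gS_{x'}$ and $Q(\bar s_x/2)\ge S_{x'}/2$. So the heights between $s_{xg}$ and $\bar s_x/2$ meet at most $\log_2g+6$ of the intervals $[z_{a-1},z_a)$. The $d+1$ intervals forming $[z_{a-1},z_{a+d})$ are crossed at rate at least $z_{a+d}$, and hence within time $1$. So this part takes at most $1+(\log_2g+6)/(d+1)$. The part from $\bar s_x/2$ to $\bar s_x$ takes at most $1$, since the rate is at least the height.
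\end{proof}

Every job that is good for $\Delta_i$ is released before round $i$ starts. So $\E U_{i+1}\le U_i^*+\E U_i/4$, and Lemma~\ref{lem:scales} gives $A\le4\,\opt$. Round $i$ ends by time $O(\min\{\lambda,\log g/\log\log g\})\cdot\Delta_i$, where $g$ now refers to the whole instance. This proves the claimed ratio.

\subsection{The $(1+\eps)K+O_\eps(1)$ Guarantee}\label{sec:grid}

To lose only a factor $1+O(\eps)$, we cut the profile into $B$ parts and let the scales run concurrently. An evicted job then keeps almost all of its progress. Fix $\eps\le1/4$, use the profile $f_*$, and set
\[
 B=\lceil\eps^{-2}\rceil,\qquad b_0=3/\eps,\qquad N=\lceil\log_{1+\eps}(1+B/b_0)\rceil,\qquad\Lambda=2+(K+2)/B .
\]
Choose $P=O_\eps(1)$ with $N(2/P+3/\sqrt P)\le\eps^2/B$. Put $\beta=\eps(P+\Lambda)$ and $D=P+\Lambda+\beta$.

For $i\ge0$ and $b\in[B]$, round $(i,b)$ has scale $\Delta_i$ and runs during
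\[
 \big[(b_0+b-1)D\Delta_i,\ (b_0+b)D\Delta_i\big).
\]
At most $N$ of these intervals contain any given time, so by Lemma~\ref{lem:round} the schedule is feasible. Job $j$ first joins round $(i,1)$ for the least $i$ with $\Delta_i\ge r_j$. A job that is unfinished after round $(i,b)$ moves to $(i,b+1)$ if $b<B$ and it was not evicted. Otherwise it moves to $(i+1,\max\{1,b-1\})$. That round has not yet started, because $(b_0+b-2)(1+\eps)\ge b_0+b$.

\begin{lemma}
A job that is good for $\Delta_i$, reaches scale $i$, and is not evicted there, finishes at scale $i$.
\end{lemma}

\begin{proof}
Let $R(x)=\int_{\min\{x,s_1\}}^{s_1}dh/f_*(h)$. We claim that when a job joins round $(i,b)$, each of its unfinished tasks has $R(h_v/\Delta_i)\le(B-b+1)\Lambda$. For $b=1$ this holds since $B\Lambda\ge K+2$. A round without eviction lowers $R$ by $\Lambda$, or to zero. Passing from scale $i$ to scale $i+1$ raises $R$ by at most $2\ln(1+\eps)\le\Lambda$, since $f_*(h)\ge h/2$. This is covered by the step from $b$ to $b-1$, and the claim follows. So if the job is not evicted, any task still unfinished after round $(i,B)$ has height at least $s_1\Delta_i$. A good job has no task larger than that.
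\end{proof}

Each round of scale $i$ has weight at most $U_i$. By Lemma~\ref{lem:round}, the good jobs it evicts have expected weight at most $(\eps/B)\,\E U_i$. A job that is good for $\Delta_i$ joins at scale $i$ or earlier. Hence $\E U_{i+1}\le U_i^*+\eps\,\E U_i$, and Lemma~\ref{lem:scales} gives $A\le(1+O(\eps))\opt$. Finally, $C_j\le(b_0+B)D\Delta_{i(j)}$, and
\[
 (b_0+B)D\le(1+3\eps)(1+\eps)(K+2+2B+BP).
\]
Rescaling $\eps$ proves the upper bound in Theorem~\ref{thm:rand}.

\section{Hardness for Randomized Algorithms}\label{sec:randlb}

Both lower bounds use a single job with random sizes. Given $0=h_0<h_1<\dots<h_R\le s_1$ and integers $n_1\ge\dots\ge n_R\ge1$, the job has $n_1$ tasks. Their sizes are independent and lie in $\{h_1,\dots,h_R\}$, with $\Pr[p_v\ge h_r]=n_r/n_1$. The instances can be scaled to respect any lower bound on sizes.

\begin{lemma}\label{lem:iid}
Suppose that the expected optimal makespan is at most $\omega$, both unconditionally and conditioned on $p_v=h_R$ for any one task $v$. Then for all $\zeta_1,\dots,\zeta_R>0$, the ratio $c$ of any randomized algorithm satisfies
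\[
 c\,\omega\ge\sum_{r=1}^R\frac{n_r(h_r-h_{r-1})-c\,\omega\,Q(\zeta_r)}{n_r\zeta_r}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the algorithm's makespan, and let $t_{vr}$ be the time during which $v$ is alive with height in $[h_{r-1},h_r)$. The expected work done at these heights is $n_r(h_r-h_{r-1})$. By Fact~\ref{fact}(c) and $y_v\le\zeta_r+(y_v-\zeta_r)^+$, this work is at most $\zeta_r\sum_vt_{vr}+XQ(\zeta_r)$. Since $\E X\le c\omega$, the $r$-th term of the sum in the lemma is at most $\frac1{n_r}\sum_v\E t_{vr}$.

If $p_v<h_r$, then $t_{vr}=0$. With the other sizes and the algorithm's coins fixed, $t_{vr}$ is the same for all values $p_v\ge h_r$. Hence $\E t_{vr}=\frac{n_r}{n_1}\E[t_{vr}\mid p_v=h_R]$. Summing over $r$, the sum in the lemma is at most $\frac1{n_1}\sum_v\E[X\mid p_v=h_R]\le c\omega$.
\end{proof}

\begin{proposition}\label{prop:K}
For integers $K\ge1$ and $H\ge2$, there are machines with $K$ speeds on which every randomized algorithm has ratio at least $K\cdot\frac{1-1/H}{(1+1/H)(1+4K/H)}$, even for one job with $H^{2K}$ tasks.
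\end{proposition}

\begin{proof}
Take $R=K$, $h_r=\zeta_r=H^r$ and $n_r=H^{2(K-r+1)}$, with $2n_r$ machines of speed $h_r$. Then $Q(h_r)\le4n_rh_r/H$.

Let $N_r$ be the number of tasks of size $h_r$. Running them on the machines of speed $h_r$ gives makespan at most $1+\sum_r(N_r-2n_r)^+/(2n_r)$. Fix a task $v$. Whatever its size, $N_r\le1+N_r'$, where $N_r'$ counts the other tasks of size $h_r$ and has mean and variance at most $n_r$. So $(N_r-2n_r)^+\le|N_r'-\E N_r'|$, whose mean is at most $\sqrt{n_r}$. We may therefore take $\omega=1+1/H$. Lemma~\ref{lem:iid} gives $c\omega\ge K(1-1/H)-4Kc\omega/H$.
\end{proof}

Letting $H\to\infty$ completes the proof of Theorem~\ref{thm:rand}.

\begin{proposition}\label{prop:lambda}
On every set of machines, every randomized algorithm has ratio $c=\Omega(\lambda)$.
\end{proposition}

\begin{proof}
Let $d$ be the least integer with $2^d\ge64c$. It suffices to show $L_d=O(c)$, so assume $L_d>2$. Group the indices $a\ge1$ by the value of $\lfloor\log_2(s_1/z_a)\rfloor$. A group with least index $a$ contributes at most $2z_a/z_{a+d}\le2$ to $L_d$. Discard group $0$, and keep either the odd or the even groups, whichever contribute more. Their least indices $a_1<\dots<a_R$ give heights $h_r=z_{a_r}\le s_1/2$ with
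\[
 h_{r+1}\ge2h_r,\qquad Q(h_{r+1})\le Q(h_r)/2,\qquad\sum_r\frac{h_r}{z_{a_r+d}}\ge\frac{L_d-2}4 .
\]
Put $n_r=\lceil Q(h_r)/h_r\rceil$. Since $Q(h_r)\ge s_1-h_r\ge h_r$, we have $Q(h_r)\le n_rh_r\le2Q(h_r)$. Therefore
\[
 \sum_v\E(p_v-z)^+\le\sum_{r:\,h_r>z}n_rh_r\le4Q(z).
\]
Lemma~\ref{lem:conc} gives $\E\,\Gamma(p)\le14$. The optimal makespan is at most $1+\Gamma(p)$, and changing one size to $h_R$ adds at most $1$. So we may take $\omega=16$.

With $\zeta_r=z_{a_r+d}$ we have $c\omega Q(\zeta_r)\le Q(h_r)/4\le n_rh_r/4$. Also $h_r-h_{r-1}\ge h_r/2$. Lemma~\ref{lem:iid} now gives $16c\ge\sum_rh_r/(4z_{a_r+d})\ge(L_d-2)/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
The first statement follows from \S\ref{sec:doubling} and Proposition~\ref{prop:lambda}. Applying that proposition to the algorithm of Theorem~\ref{thm:det} shows $\lambda=O(K)$. So \S\ref{sec:doubling} also gives the upper bound in the second statement. For the lower bound, we may assume $g\ge16$. Apply Proposition~\ref{prop:K} with $H=4K'$ to the largest $K'\le K$ such that $(4K')^{2K'}\le g$. The ratio is at least $0.3K'$, and $K'=\Omega(\min\{K,\log g/\log\log g\})$.
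\end{proof}

\section{Extension to Unrelated Machines and Flow Time}\label{sec:ext}

Now there are $K$ machine types, with $m_1\ge\dots\ge m_K$ machines respectively. Task $v$ has a known speed $s_{v\ell}\ge0$ on type $\ell$, positive for some $\ell$. The algorithm's machines are $\gamma$ times as fast as those of the optimal schedule, which is now optimal for the objective under discussion.

The algorithm chooses \emph{shares} $\phi_j(t)\ge0$ for the alive jobs, summing to $1$. Each of the $k_j$ alive tasks of job $j$ is entitled to a fraction $\phi_j/k_j$ of every machine. It takes up these entitlements in order of decreasing speed, until it has used them all or they sum to $1$. This is a feasible schedule.

\begin{lemma}\label{lem:share}
There are functions $\alpha_j,\nu_j\ge0$ satisfying (S) and (V) with $\rho=K$ such that, at almost every time when $j$ is alive, $\alpha_j\ge\gamma$ or $\nu_j\ge\gamma\phi_j$. On related machines this holds with $\rho=\kappa$.
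\end{lemma}

\begin{proof}
On related machines, use~\eqref{eq:rates}. A task does at least as well as by using only the $i$ fastest machines, in equal amounts. So $y_j\ge\gamma S_i\min\{1/i,\phi_j/k_j\}$, as required.

In general, suppose the optimal schedule runs $v$ on type $\ell$ for total time $t_{v\ell}\le F_j$, where $t_{v\ell}=0$ if $s_{v\ell}=0$. For the analysis, cut $v$ into consecutive pieces $(v,1),\dots,(v,K)$, skipping empty ones. Piece $(v,\ell)$ has \emph{duration} $t_{v\ell}$, and each unit of duration needs $s_{v\ell}$ units of work. While $(v,\ell)$ is the current piece of $v$, its remaining duration falls at rate at least $\gamma\min\{1,\phi_jm_\ell/k_j\}$.

Write $\bar t_{v\ell}$ for the remaining duration. Let $\alpha_j$ and $\nu_j$ be the rates of decrease of
\[
 \sum_\ell\max_{v\in T(j)}\bar t_{v\ell}\qquad\text{and}\qquad\sum_\ell\sum_{v\in T(j)}\frac{\bar t_{v\ell}}{m_\ell},
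\]
respectively. Then (S) holds. For (V), let $\nu_j^*(t)$ be the sum over $\ell$ of the fraction of type $\ell$ that the optimal schedule devotes to $j$.

Let $\ell$ be the least type of a current piece of job $j$. If $\phi_jm_\ell\le k_j$, the same inequality holds for the types of all $k_j$ current pieces. Each then contributes at least $\gamma\phi_j/k_j$ to $\nu_j$. Otherwise, every unfinished piece of type $\ell$ is current, by the choice of $\ell$, and shrinks at rate at least $\gamma$. Then $\alpha_j\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Lemma~\ref{lem:share} implies $\phi_j\le(\phi_j\alpha_j+\nu_j)/\gamma$.

\emph{Completion time.} Take $\gamma=1$ and $\phi_j=w_j/W(t)$. Number the jobs as in \S\ref{sec:det}, and let $W_j(t)\le\min\{W_j,W(t)\}$ be the weight of the alive jobs $j'\ge j$. Then
\[
 W(t)\le2\sum_j\phi_jW_j(t)\le2\sum_jw_j\alpha_j+2\sum_jW_j\nu_j .
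\]
Lemma~\ref{lem:sum} gives the ratio $4K$.

\emph{Flow time.} Here $\alg=\int W(t)\,dt$ and $\opt=\sum_jw_jF_j$. Take $\gamma=(1+\eps)\rho$ and $q=2/\eps$. Number the jobs in order of release, and let $G_j(t)$ be the weight of the alive jobs $j'\le j$. Use the shares
\[
 \phi_j=\frac{G_j^{\,q}-(G_j-w_j)^q}{W^q}.
\]
They satisfy $\phi_jG_j\le qw_j$ and $\sum_j\phi_jG_j\ge\int_0^Wx\,d(x/W)^q=\frac q{q+1}W$.

We bound $\int\phi_jG_j\,dt$ over the lifetime of $j$. Times before $C_j^*$ contribute at most $qw_jF_j$. At later times, $\phi_jG_j\le(qw_j\alpha_j+G_j\nu_j)/\gamma$. Since $G_j$ is nonincreasing after $r_j$, at those times $G_j\le W(t')$ for every $t'\in[r_j,C_j^*]$. So (S) and (V) give
\[
 \int\phi_jG_j\,dt\le q\Big(1+\frac\rho\gamma\Big)w_jF_j+\frac1\gamma\int W(t')\,\nu_j^*(t')\,dt' .
\]
Summing over $j$ yields $\frac q{q+1}\alg\le q\,\frac{2+\eps}{1+\eps}\,\opt+\frac1{1+\eps}\alg$. This rearranges to $\alg\le2(2+\eps)^2\eps^{-2}\opt\le18\,\eps^{-2}\opt$.

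Finally, in Proposition~\ref{prop:lb} speed $\gamma$ raises the growth rate of the potential to at most $\gamma$. So every deterministic algorithm with speed $\gamma$ has ratio at least $\kappa/\gamma$.
\end{proof}

\section{Discussion}

We leave three questions open. (i)~What is the leading deterministic constant? Our bounds $1+\sqrt2$ and $3$ do not meet, although the ratio is exactly $3$ for $K=1$. (ii)~Speed $\Theta(\kappa)$ is necessary and sufficient for a constant deterministic flow-time ratio. Does speed $1+\eps$ suffice for a ratio polynomial in $K$ and $1/\eps$? (iii)~Can randomization beat the $O(\log g)$ bound of~\cite{LLM25} for general packing constraints?

\appendix

\section{Proof of Theorem~\ref{thm:const}}\label{sec:const}

The adversary keeps many jobs in step with one another, so that none finishes early. Fix $K$ and $b\in[0,1]$; asymptotics refer to an integer $H\to\infty$. Class $\ell\in[K]$ has $m_\ell=H^{8\ell}$ machines of speed $\sigma_\ell=H^{-4\ell}$, and hence capacity $c_\ell=H^{4\ell}$. There are $H$ jobs of unit weight, each with $H^2m_K$ tasks.

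\paragraph{The adversary.}
A task is \emph{open} until the adversary fixes its size. For $\ell=K,K-1,\dots,1$ in turn, there are the following stages.
\begin{itemize}
\item \emph{Volume stage $\ell$} lasts time $1$, starts with $H^2m_\ell$ open tasks per job, and has cap $\sigma_\ell/H$.
\item If $\ell\ge2$, it is followed by \emph{span stage $\ell$}. This lasts time $b$, starts with $m_\ell/H^2$ open tasks per job, and has cap $(b+2/H)\sigma_\ell$.
\end{itemize}
An open task whose height reaches the cap finishes at once. At the end of a stage, the adversary keeps open as many tasks of each job as the next stage requires. After the last stage it keeps one \emph{final} task per job. Every other open task gets a size slightly above its height, with total excess at most $\sigma_K/H$.

We check that enough tasks stay open. Volume stage $\ell$ starts with $H^3m_\ell$ open tasks, each of height at most $2H^{-4}\sigma_\ell$. They receive work at most $c_1+\dots+c_\ell+c_\ell/H$. So their total height is at most $(1+O(1/H))c_\ell$, and at most $2Hm_\ell$ of them reach the cap. In span stage $\ell$, a task reaching the cap needs work at least $\sigma_\ell/H$ from faster classes. So at most $2Hc_{\ell-1}/\sigma_\ell=2H^5m_{\ell-1}$ tasks do so, while each job starts with $H^6m_{\ell-1}$. In both cases enough remain.

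The stages end at time $t_0=K+(K-1)b$. Let $a_{j\ell}c_\ell$ be the total size of the tasks of job $j$ whose sizes were fixed in volume stage $\ell$. Then $\sum_ja_{j\ell}\le1+O(1/H)$. Call $j$ \emph{big} if $a_{j\ell}>H^{-1/2}$ for some $\ell$; there are $o(H)$ big jobs. Put $\xi_j=1$ for big jobs, and draw $\xi_j\in[0,1]$ independently and uniformly for the others. The final task of $j$ gets size $(\max\{b,\xi_j\}+1/H)\sigma_1$. Thus the algorithm has
\[
 C_j\ge t_0+\max\{b,\xi_j\}.
\]

\paragraph{An offline schedule.}
Reserve $m_\ell/H$ machines of class $\ell$. Each task whose size was fixed in span stage $\ell$ gets its own reserved machine, as does each final task when $\ell=1$. Those belonging to job $j$ finish by time $\max\{b,\xi_j\}+O(1/H)$.

On the other machines of class $\ell$, list-schedule the tasks from volume stage $\ell$ in increasing order of $\xi_j$. Each takes time $O(1/H)$, so those of job $j$ finish by
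\[
 \sum_{j':\,\xi_{j'}\le\xi_j}a_{j'\ell}+O(1/H).
\]
For a big job this is at most $1+o(1)$. For any other job, given $\xi_j$, the sum has mean at most $\xi_j+o(1)$ and variance $O(H^{-1/2})$. There are only $K$ classes, so every job completes in expected time at most $\E\max\{b,\xi_j\}+o(1)$.

\paragraph{The ratio.}
For uniform $\xi$ we have $\E\max\{b,\xi\}=(1+b^2)/2$. Comparing the two expected costs, some outcome of the $\xi_j$ gives a ratio of at least
\[
 1+\frac{2\,(K+(K-1)b)}{1+b^2}-o(1).
\]
For $b=\sqrt2-1$ the limit is $(1+\sqrt2)K+1-1/\sqrt2$. For $K=1$ and $b=0$ it is $3$. \qed

\end{document}
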